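\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Ot}{\tilde O}
\newcommand{\len}{\mathrm{len}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\spnewtheorem{hypothesis}{Hypothesis}{\bfseries}{\itshape}

\begin{document}

\title{The Complexity of Direct Access on L-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An L-system describes a text $T[1\dd n]$ as a prefix of an iterated morphism. Its size $\ell$ can be polynomially smaller than the substring complexity $\delta$, and it has been open whether $T[i]$ can be retrieved in polylogarithmic time within $O(\ell)$ space. We prove that direct access on L-systems is equivalent, up to polynomial space and polylogarithmic factors in time, to evaluating a sum of periodic bit sequences. On the positive side, every L-system can be turned into a structure of $\Ot(\ell^2)$ words with access time $\Ot(\sqrt{\ell})$. On the negative side, the exponent $1/2$ is optimal among structures built in polynomial time, under a weak form of the higher-order online matrix-vector hypothesis. Further, polylogarithmic time is impossible in $O(\ell)$ space, and even in space quasi-polynomial in $\ell$, unless the curse of dimensionality fails for partial match queries. The algorithm and the equivalence are unconditional.
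\end{abstract}

\section{Introduction}

A compressed text is much more useful if its symbols can be read without decompressing it. Following Navarro and Urbina \cite{NU24}, a repetitiveness measure $\mu$ is \emph{reachable} if every text $T[1\dd n]$ can be stored in $O(\mu(T))$ words. It is \emph{accessible} if, within that space, any $T[i]$ can be retrieved in time polylogarithmic in $n$.

For the measures based on copying substrings, the two notions cannot be far apart. All those measures are $\Omega(\delta)$, where $\delta$ is the substring complexity, and $O(\delta\log n)$ words suffice for logarithmic-time access \cite{KNP23,Nav21}. The size of the smallest grammar is accessible \cite{BLR15,GJL21}, and so is the size of the LZ-End parse \cite{KS22,BG26}. For the Lempel-Ziv parse and the run-length Burrows-Wheeler transform, recent work lists the question as open \cite{DK26} and shows that Lempel-Ziv parses cannot be balanced for free \cite{SF26}. What is at stake in those cases is a logarithmic factor in space.

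Much more is at stake for L-systems \cite{NU21,NU23}, which generate the text by applying a morphism $d$ times. The size $\ell$ of the smallest L-system is reachable, and it can be as small as $O(\delta/\sqrt n)$. Navarro and Urbina \cite{NU24} left open whether $\ell$ is accessible. They introduced iterated straight-line programs (ISLPs), an accessible representation that beats $\delta$ by the same margin on some texts. For general L-systems we know of two ways to access the text. One is to unfold the system into a grammar of size $O(\ell d)$, but $d$ can be exponentially larger than $\ell$. The other is the algorithm of Shallit and Swart \cite{SS99}, whose time is polynomial in $\ell$ and $\log n$.

In this paper we identify the cost of direct access on L-systems. Writing $\Ot$ to hide factors polylogarithmic in $n$, our results are as follows.
\begin{enumerate}
\item Every L-system can be accessed in $\Ot(\sqrt\ell)$ time within $\Ot(\ell^2)$ words (Theorem~\ref{thm:upper}). The time is polylogarithmic if the rules form cycles of only polylogarithmically many distinct lengths.
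\item No structure built in polynomial time achieves time $\Ot(\ell^{1/2-\epsilon})$, under a weak form of the OuMv$_k$ hypothesis (Theorem~\ref{thm:sqrt}).
\item The measure $\ell$ is not accessible, under a weak form of the curse of dimensionality, no matter how long the construction takes. The gap is superpolynomial: there are texts with $\ell\le 2^{\log^\epsilon n}$ on which polylogarithmic access needs more than $2^{\log^{1-\epsilon}n}$ words (Theorem~\ref{thm:acc} and Corollary~\ref{cor:main}).
\item Within polynomial space, access on L-systems has the same time exponent as evaluating a sum of periodic bit sequences (Theorem~\ref{thm:equiv}).
\end{enumerate}
We also show that the quadratic space in the first result is necessary for polylogarithmic time even when all cycles are loops and $n=\ell^{O(1)}$, under the strong set disjointness conjecture (Proposition~\ref{prop:sets}).

Our lower bounds are conditional. An unconditional proof that $\ell$ is not accessible would give a superpolylogarithmic time lower bound for an explicit static problem, whereas the known techniques stop at the logarithm of the number of queries \cite{Lar12}. Hardness results for richer queries on compressed strings appear in \cite{DeK26}; ours concern the retrieval of a single symbol.

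Several of our tools are borrowed. Encoding Boolean assignments in cycles whose lengths are products of primes goes back to Stockmeyer and Meyer \cite{SM73}. The structure of polynomially growing morphisms is classical \cite{RS80}, and counting distinct cycle lengths is familiar from unary automata \cite{Chr86}. Searching along heavy paths comes from grammar compression \cite{BLR15}, and ISLPs already use closed formulas for expansion lengths \cite{NU24}. Our contribution is to show that the lengths of an L-system can hide a hard query, and that this is the only obstacle to fast access in polynomial space.

\section{Preliminaries}

\subsubsection{Strings and Model}

A \emph{morphism} is a map $\varphi$ on strings with $\varphi(xy)=\varphi(x)\varphi(y)$, and $\varphi^k$ is its $k$-fold composition. To \emph{access} $T[1\dd n]$ is to return $T[i]$ given $i$. We use a RAM with words of $\Theta(\log n)$ bits and measure space in words. In reductions, an operation on such a word is simulated in $\log^{O(1)}n$ time. Logarithms are in base 2, and $\epsilon$ denotes a constant in $(0,1)$.

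\subsubsection{Straight-Line Programs}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per variable. Its size is the total length of the right-hand sides. An SLP of size $g$ generating a string of length $N$ can be converted, in polynomial time, into a structure of $O(g)$ words with access time $O(\log N)$ \cite{BLR15,GJL21}.

\subsubsection{L-systems}

An \emph{L-system} \cite{NU21,NU23} is a tuple $(V,\varphi,\tau,S,d,n)$, where $V$ is a finite set of symbols, $\varphi:V\to V^+$ and $\tau:V\to V$ are extended to morphisms, $S\in V$, and $|\varphi^d(S)|\ge n\ge2$. It generates
$$T=\tau(\varphi^d(S))[1\dd n].$$
We write $a\to x$ for $\varphi(a)=x$. The \emph{size} of the system is $\ell=\sum_{a\in V}|\varphi(a)|$. We assume $\ell,d\le n^{O(1)}$, so that the system fits in $O(\ell)$ words. The measure $\ell(T)$ is the least size of a system generating $T$. NU-systems \cite{NU21} extend L-systems and give a measure $\nu=O(\ell)$.

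The \emph{graph} of the system has vertex set $V$ and one edge from $a$ to $b$ for each occurrence of $b$ in $\varphi(a)$. The positions of $\varphi^k(a)$ correspond to the walks of length $k$ from $a$. Let $\kappa$ be the number of distinct lengths among the strongly connected components that are simple cycles, loops included. These cycles are disjoint, so $\kappa(\kappa+1)/2\le|V|$ and $\kappa<\sqrt{2\ell}$.

\subsubsection{Hardness Hypotheses}

We use three problems, each on its own.

\paragraph{Subset queries.}
We store $N$ subsets of $[1\dd v]$. A query gives $Y\subseteq[1\dd v]$ and asks whether some stored set is contained in $Y$. This is equivalent to the partial match problem \cite{CIP02}. The \emph{curse of dimensionality} conjecture says that either the space is exponential in $v$ or the time is nearly linear in $N$ \cite{BOR99,Pat11}. We only need to exclude time polynomial in $v$.

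\begin{hypothesis}\label{hyp:curse}
For all constants $C>1$ and $\epsilon$, subset queries with $v=\lceil\log^C N\rceil$ cannot be answered in $v^{O(1)}$ time from a structure of $2^{O(v^{1-\epsilon})}$ bits.
\end{hypothesis}

\paragraph{Product counting.}
For a constant \emph{order} $k$, we store $M\subseteq[1\dd v]^k$. A query gives $Y_1,\dots,Y_k\subseteq[1\dd v]$ and asks for $|M\cap(Y_1\times\cdots\times Y_k)|$. The OuMv$_k$ hypothesis of Jin and Xu \cite{JX22} generalizes the online matrix-vector hypothesis \cite{HKNS15}. It says that, after polynomial preprocessing, just testing whether this number is zero takes $v^{k-o(1)}$ time. It implies the following.

\begin{hypothesis}\label{hyp:tensor}
For every $\epsilon$ there are arbitrarily large $k$ such that no structure built in time polynomial in $v$ answers product counting queries of order $k$ in $O(v^{(1-\epsilon)k})$ time.
\end{hypothesis}

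\paragraph{Set disjointness.}
We store sets $Z_1,\dots,Z_s$ of total size $N$. A query gives $i$ and $j$ and asks whether $Z_i\cap Z_j$ is empty. The strong set disjointness conjecture \cite{GKLP17} implies the following.

\begin{hypothesis}\label{hyp:sets}
For every $\epsilon$, set disjointness queries cannot be answered in $\log^{O(1)}N$ time within $O(N^{2-\epsilon})$ words.
\end{hypothesis}

\section{Encoding Hard Queries in L-systems}

We start with the problem that turns out to capture direct access.

\begin{definition}
A \emph{periodic sum} of \emph{range} $D$ is a list of $r\ge1$ bit arrays $f_j[0\dd p_j-1]$, with $1\le p_j\le D$. Its \emph{size} is $P=p_1+\dots+p_r$. To \emph{evaluate} it at $t\in[0\dd D-1]$ is to compute
$$F(t)=\sum_{j=1}^r f_j[t\bmod p_j].$$
\end{definition}

An L-system cannot add symbols, but concatenation adds lengths. We thus store the prefix sums of $F$ as lengths of runs. We pad the runs with the complementary sum, so that we know where to look for each one.

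\begin{lemma}\label{lem:encode}
Given a periodic sum, one can build in $O(P)$ time an L-system of size $O(P)$ that generates a binary text $T$ of length $n=\Theta(rD^2)$. Knowing only $r$, any value $F(t)$ can be computed with $O(\log n)$ accesses to $T$ and $O(\log n)$ further operations.
\end{lemma}

\begin{proof}
The symbols are $S$, $\zero$, $\one$, and $A_{j,s}$, $B_{j,s}$ for $1\le j\le r$ and $s$ modulo $p_j$. Let $X=A_{1,0}\cdots A_{r,0}\,B_{1,0}\cdots B_{r,0}$. The rules are $\zero\to\zero$, $\one\to\one$, and
$$S\to SX,\qquad A_{j,s}\to A_{j,s+1}\,\one^{f_j[s]},\qquad B_{j,s}\to B_{j,s+1}\,\zero^{1-f_j[s]}.$$
Their total size is $3P+2r+3$. The coding $\tau$ sends $\one$ and every $A_{j,s}$ to $\one$, and the other symbols to $\zero$. We set $d=D+1$ and keep the whole of
$$\varphi^d(S)=S\cdot X\cdot\varphi(X)\cdots\varphi^D(X).$$

At each step, exactly one of the two strings derived from $A_{j,0}$ and $B_{j,0}$ grows, and it grows by one symbol. When passing from $\varphi^t$ to $\varphi^{t+1}$, it is the first one if and only if $f_j[t\bmod p_j]=1$. Therefore
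$$\tau(\varphi^t(X))=\one^{u_t}\,\zero^{r(t+2)-u_t},\qquad\text{where}\quad u_t=r+\sum_{s<t}F(s).$$
This block has length $r(t+2)$ and is preceded in $T$ by exactly $1+rt(t+3)/2$ symbols. A binary search inside it finds $u_t$, and $F(t)=u_{t+1}-u_t$. \qed
\end{proof}

\begin{example}\label{ex:sum}
Let $f_1=(1,0)$ and $f_2=(1,0,0)$, so $F(t)$ counts how many of $2$ and $3$ divide $t$. The text begins with
$$\zero\cdot\mathtt{1100}\cdot\mathtt{111100}\cdot\mathtt{11110000}\cdot\mathtt{1111100000}.$$
The runs of ones have lengths $2,4,4,5$, which gives $F(0)=2$, $F(1)=0$, $F(2)=1$.
\end{example}

The rule of $S$ starts with $S$, so $T$ is a prefix of a morphic word. The coding is not essential either, since the query algorithm could apply $\tau$ itself.

Counting divisors, as in the example, already expresses set containment.

\begin{lemma}\label{lem:terms}
Let $M_1,\dots,M_r\subseteq[1\dd v]$ have at most $w$ elements each, with $r\ge1$ and $v\ge2$, and let $q_1<\dots<q_v=O(v\log v)$ be the first $v$ primes. There is an L-system of size $O(r\,q_v^w)$ generating a text of length $n$, with
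$$v\le\log n=O(v\log v+\log r),$$
such that for any $Y\subseteq[1\dd v]$ the number of indices $j$ with $M_j\subseteq Y$ can be computed with $O(\log n)$ accesses and $\log^{O(1)}n$ further time. The system is built in time polynomial in its size and $v$.
\end{lemma}

\begin{proof}
For a set $Y$, let $t_Y=\prod_{i\in Y}q_i$. Then $M_j\subseteq Y$ if and only if $t_{M_j}$ divides $t_Y$. Let $f_j$ have length $p_j=t_{M_j}\le q_v^w$ and a single one, at index $0$. The number we want is $F(t_Y)$. Apply Lemma~\ref{lem:encode} with $D=1+q_1\cdots q_v$, for which $v\le\log D=O(v\log v)$. \qed
\end{proof}

\subsection{Polylogarithmic Time Needs Superpolynomial Space}

An \emph{ACC circuit} has unbounded fan-in AND, OR and $\mathrm{MOD}_\mu$ gates, and negations. We use the following theorem of Yao, Beigel and Tarui.

\begin{lemma}[\cite{Yao90,BT94}]\label{lem:bt}
For every depth and modulus $\mu$ there is a constant $e\ge1$ with the following property. Every ACC circuit of that depth and modulus, of size $s\ge4$, has a list of at most $2^{\log^e s}$ conjunctions, each of at most $\log^e s$ literals, such that the output of the circuit is a function $\Psi$ of the number of satisfied conjunctions.
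\end{lemma}

Fast access on L-systems would then let us evaluate any such circuit in time almost independent of its size.

\begin{theorem}\label{thm:acc}
Suppose that, for some constants $c\ge1$ and $\epsilon$, every text $T[1\dd n]$ has a representation of
$$O\bigl(2^{\log^c\ell(T)+\log^{1-\epsilon}n}\bigr)$$
words with access time $O(\log^c n)$. Then for every depth and modulus there is a constant $e'$ such that any ACC circuit of size $s$ on $v\le s$ inputs can be evaluated in $(v\log s)^{O(1)}$ time from a table of $2^{O(\log^{e'}s+v^{1-\epsilon/2})}$ bits.
\end{theorem}

\begin{proof}
View the conjunctions of Lemma~\ref{lem:bt} as subsets of the $2v$ literals. An input determines the set $Y$ of true literals, and satisfies the conjunctions contained in $Y$. Lemma~\ref{lem:terms} gives a text $T$ with
\begin{equation}\label{eq:params}
\log\ell(T)=O(\log^{e+1}s),\qquad v\le\log n=O(v\log v+\log^e s).
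\end{equation}
We store the assumed representation of $T$, the primes, the number of conjunctions, and a table for $\Psi$. Since $\log^{1-\epsilon}n=O(v^{1-\epsilon/2}+\log^e s)$, the space is as claimed with $e'=c(e+1)$. An evaluation takes $O(\log n)$ accesses and one lookup in $\Psi$, for a total time of $\log^{O(1)}n=(v\log s)^{O(1)}$. \qed
\end{proof}

\begin{corollary}\label{cor:main}
Under Hypothesis~\ref{hyp:curse}, neither $\ell$ nor $\nu$ is accessible, and no space bound quasi-polynomial in them suffices for polylogarithmic access. Indeed, for every $\epsilon$, the binary texts with $\ell(T)\le2^{\log^\epsilon n}$ cannot all be accessed in $\log^{O(1)}n$ time within $2^{\log^{1-\epsilon}n}$ words.
\end{corollary}

\begin{proof}
The answer to a subset query is an OR of $N$ ANDs of the bits of $Y$. This is a circuit of depth 2 and size $s=O(Nv)$. Let $v=\lceil\log^C N\rceil$, so that $\log s=O(v^{1/C})$. The constant $e$ does not depend on $C$.

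Take $C>2(e+1)/\epsilon$. By \eqref{eq:params}, the text built in the proof of Theorem~\ref{thm:acc} has $\ell(T)\le2^{\log^\epsilon n}$ for large $N$. If it could be accessed as in the last statement, that proof would answer subset queries in $v^{O(1)}$ time from $2^{O(v^{1-\epsilon/2})}$ bits. This contradicts Hypothesis~\ref{hyp:curse}.

For the first statement, fix $c$ and take $\epsilon<1/(c+1)$. On these texts a space bound $2^{O(\log^c\ell(T))}$ is below $2^{\log^{1-\epsilon}n}$ for large $n$. The same holds for $\nu=O(\ell)$. \qed
\end{proof}

\subsection{A Square-Root Lower Bound on the Time}

\begin{theorem}\label{thm:sqrt}
Under Hypothesis~\ref{hyp:tensor}, for no $\epsilon<1/2$ is there a structure that is built from an L-system of size $\ell$ in $(\ell\log n)^{O(1)}$ time and has access time $\Ot(\ell^{1/2-\epsilon})$.
\end{theorem}

\begin{proof}
Suppose there is one, and let $M\subseteq[1\dd v]^k$ be nonempty. Use the universe $[1\dd k]\times[1\dd v]$. Represent $(x_1,\dots,x_k)\in M$ by the set $\{(1,x_1),\dots,(k,x_k)\}$, and a query by $Y=\{(i,y):y\in Y_i\}$. The answer is the number of represented sets contained in $Y$.

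There are at most $v^k$ sets, each with $k$ elements. For constant $k$, Lemma~\ref{lem:terms} gives $\ell=O(v^{2k}\log^k v)$ and $\log n=O(v\log v)$. The structure is therefore built in time polynomial in $v$. A query takes time
$$\ell^{1/2-\epsilon}\log^{O(1)}n=O(v^{(1-2\epsilon)k+c})$$
for a constant $c$ that does not depend on $k$. This is $O(v^{(1-\epsilon)k})$ for every $k\ge c/\epsilon$, contradicting Hypothesis~\ref{hyp:tensor}. \qed
\end{proof}

\subsection{A Quadratic Lower Bound on the Space}

The texts above are superpolynomially longer than their L-systems, and they use many cycle lengths. Neither feature is needed to rule out linear space.

\begin{proposition}\label{prop:sets}
Under Hypothesis~\ref{hyp:sets}, for every $\epsilon$, L-systems with $\kappa=1$ and $n=O(\ell^4)$ cannot all be accessed in $\log^{O(1)}n$ time within $O(\ell^{2-\epsilon})$ words.
\end{proposition}

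\begin{proof}
Let $Z_1,\dots,Z_s$ be nonempty sets of total size $N$. Besides $\zero\to\zero$ and $\one\to\one$, take the rules
$$A_0\to A_0,\quad B_0\to B_0\zero,\quad A_1\to A_0\one,\quad B_1\to B_0,$$
and $A_j\to A_{j-1}$, $B_j\to B_{j-1}\zero$ for $2\le j\le s$. For $j\ge1$, the length of $\varphi^t(A_j)$ is $1$ if $t<j$ and $2$ otherwise. Moreover, $|\varphi^t(A_j)|+|\varphi^t(B_j)|=t+2$.

For each element $x$ of some set, add
$$A'_x\to\prod_{j:\,x\in Z_j}A_j,\qquad B'_x\to\prod_{j:\,x\in Z_j}B_j.$$
Let $X_i=\prod_{x\in Z_i}A'_x\prod_{x\in Z_i}B'_x$, and add $S\to SX_1\cdots X_s$. The coding sends $\one$ and all $A_j,A'_x$ to $\one$, and the rest to $\zero$. Set $d=s+2$ and keep the whole string. The size is $\Theta(N)$ and all cycles are loops.

Let $c_i=\sum_j|Z_i\cap Z_j|$, so $\sum_ic_i\le N^2$. For $0\le t\le s$ we have
$$\tau(\varphi^{t+1}(X_i))=\one^{u_{i,t}}\,\zero^{c_i(t+2)-u_{i,t}},\qquad u_{i,t}=c_i+\sum_{j\le t}|Z_i\cap Z_j|.$$
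The text consists of $1+2N$ initial symbols followed by these blocks, ordered by $t$ and then by $i$. Hence $n=O(N^4)$, and the position of any block follows from the prefix sums of the $c_i$, which we store in $O(N)$ words. Two binary searches give $|Z_i\cap Z_j|=u_{i,j}-u_{i,j-1}$. \qed
\end{proof}

\section{Accessing L-systems}

We now give a structure that matches the time of Theorem~\ref{thm:sqrt} and the space of Proposition~\ref{prop:sets}.

\begin{theorem}\label{thm:upper}
Given an L-system of size $\ell$ generating $T[1\dd n]$, one can build deterministically, in $(\ell\log n)^{O(1)}$ time, a structure of $\Ot(\ell^2)$ words that returns any $T[i]$ in time $\Ot(\kappa+1)\subseteq\Ot(\sqrt\ell)$.
\end{theorem}

Let $m=|V|$ and $\len_a(k)=|\varphi^k(a)|$, which is nondecreasing in $k$. In the derivation tree, a node $(a,k)$ has \emph{level} $k$, and its children are the nodes $(b,k-1)$ for the symbols $b$ of $\varphi(a)$. The root is $(S,d)$. Define
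$$H=\lceil\log n\rceil,\qquad k_1=m(H+1),\qquad k_0=k_1+m.$$
We store the lowest $k_0$ levels as an SLP. There may be far too many levels above them to store anything per level. We show that a single choice of heavy edges works for all those levels, and that the lengths needed to search along them have short closed formulas.

\subsection{Heavy Edges}

Call a symbol \emph{wild} if some walk from it, possibly empty, reaches a symbol $b$ with $\len_b(k_1)\ge n$. Otherwise call it \emph{tame}. Every successor of a tame symbol is tame. A wild symbol reaches such a $b$ in fewer than $m$ steps, so
\begin{equation}\label{eq:wild}
\len_a(k)\ge n\qquad\text{for every wild $a$ and every $k\ge k_0$.}
\end{equation}
The wild symbols are found in polynomial time by computing the lengths up to level $k_1$, capped at $n$.

Every vertex has an outgoing edge, so every walk can be extended. Thus a set of walks from $a$ of length at most $k$, none a prefix of another, has at most $\len_a(k)$ members. We call such a set \emph{prefix-free}.

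\begin{lemma}\label{lem:heavy}
Every strongly connected component of tame symbols is a simple cycle or a single vertex without a loop. One can choose in polynomial time one \emph{heavy} edge out of each tame symbol, including all the edges of those cycles, so that every walk from a tame symbol has fewer than $H$ non-heavy edges.
\end{lemma}

\begin{proof}
Suppose a tame symbol $a$ has two outgoing edges inside its component. Each starts a closed walk of length at most $m$. Concatenating $H$ of these two walks in all possible ways gives a prefix-free set of $2^H\ge n$ walks of length at most $k_1$. This contradicts $\len_a(k_1)<n$ and proves the first claim.

Call a cycle \emph{final} if no edge leaves it. Define weights in reverse topological order of the components, counting parallel edges separately:
\begin{itemize}
\item if $a$ is on a final cycle, $W(a)=1$;
\item if $a$ is on no cycle, $W(a)$ is the sum of $W(b)$ over the edges from $a$ to $b$;
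\item if $a$ is on a non-final cycle, $W(a)$ is twice the sum of $W(b)$ over the edges that leave this cycle towards some $b$.
\end{itemize}
The heavy edge of a symbol on a cycle is its cycle edge. For any other symbol it is an edge to a successor of maximum weight. The weight never increases along an edge, and it is at least halved along a non-heavy edge.

It remains to show that $W(a)<n$. Consider the walks from $a$ that stop on first reaching a final cycle and that, on each other cycle of length $p$, take fewer than $2p$ cycle edges. From any vertex of a non-final cycle, such a walk can reach each leaving edge in exactly two ways. By induction, there are exactly $W(a)$ of these walks. They form a prefix-free set and have length at most $2m\le k_1$. Hence $W(a)\le\len_a(k_1)<n\le2^H$. \qed
\end{proof}

We call the non-heavy edges \emph{light}. Leaving a cycle takes a light edge, so a walk from a tame symbol meets at most $H$ cycles. Also, a walk of given length from a given tame symbol is determined by its light edges and the steps at which it takes them. Therefore
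\begin{equation}\label{eq:bits}
\len_a(k)\le(k\ell+1)^H\qquad\text{for every tame $a$.}
\end{equation}

The heavy edge of a wild symbol $a$ corresponds to the first wild symbol of $\varphi(a)$, or to the first symbol if all are tame. For every $a$, let $h(a)$ be the target of its heavy edge. The symbols that precede the heavy one in $\varphi(a)$ are always tame.

Let $U$ consist of the tame symbols and of $S,h(S),h^2(S),\dots$ This set is closed under $h$. Let $\mathcal P$ be the set of lengths of the cycles of $h$ inside $U$. These cycles are disjoint, and at most one of them is not a cycle of tame symbols. Hence
\begin{equation}\label{eq:periods}
|\mathcal P|\le\kappa+1,\qquad\sum_{p\in\mathcal P}p\le m.
\end{equation}

\subsection{Data Structures}

For $a\in U$ with $\varphi(a)=b_1b_2\cdots$, and each $j\ge0$ such that $b_1,\dots,b_j$ are tame, let
$$\pre_{a,j}(k)=\len_{b_1}(k)+\dots+\len_{b_j}(k).$$
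Let $\lft_a=\pre_{a,j-1}$, where $j$ is the position of the heavy edge in $\varphi(a)$. Define
$$\off_a(0)=0,\qquad\off_a(k)=\lft_a(k-1)+\off_{h(a)}(k-1).$$
Thus $\off_a(k)$ counts the symbols of $\varphi^k(a)$ to the left of the leaf reached by following heavy edges only.

The \emph{length sequences} are $\len_a$ for tame $a$, and $\pre_{a,j}$ and $\off_a$ for $a\in U$. There are $O(\ell)$ of them. By \eqref{eq:bits}, their values for $k\le d$ have $O(\log^2 n)$ bits.

Each sequence is eventually a polynomial with periodic coefficients, but the common period can be enormous. The next lemma keeps the periods apart.

\begin{lemma}\label{lem:closed}
Let $q>\max(m,H)$ be a prime and $y$ a length sequence. There are arrays $c_{e,p}[0\dd p-1]$ with entries in $[0\dd q-1]$, for $0\le e\le H$ and $p\in\mathcal P$, such that
\begin{equation}\label{eq:closed}
y(k)\equiv\sum_{e=0}^H k^e\sum_{p\in\mathcal P}c_{e,p}[k\bmod p]\pmod q\qquad\text{for all }k\ge2m.
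\end{equation}
They can be computed in time polynomial in $\ell$, $H$ and $\log q$.
\end{lemma}

\begin{proof}
We work with generating functions over $\mathbb F_q$. Let $Q(x)$ be the least common multiple of the polynomials $1-x^p$ for $p\in\mathcal P$. It has degree at most $m$, and it is squarefree because $q$ divides no $p\in\mathcal P$. The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator.

For tame $a$, let $L_a=\sum_k\len_a(k)x^k$. Then
$$L_a=1+x\sum_b L_b,$$
where $b$ ranges over the symbols of $\varphi(a)$, with multiplicity. If $a$ is on no cycle, this introduces no new denominator, and $\deg L_a\le\max(0,1+\max_b\deg L_b)$. If $a$ is on a cycle of length $p$, substituting the equation once around the cycle gives
$$(1-x^p)L_a=(1+x+\dots+x^{p-1})+\sum x^{j}L_b.$$
The last sum has one term for each edge leaving the cycle, with target $b$ and some $1\le j\le p$. Here the denominator gains at most one factor $Q$, and $\deg L_a\le\max(-1,\max_b\deg L_b)$. A walk meets at most $H$ cycles and at most $m$ vertices outside cycles. By induction on the components, $Q^HL_a$ is a polynomial and $\deg L_a<m$. The generating functions of the sums $\pre_{a,j}$ inherit both properties.

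Let $G_a$ and $O_a$ be the generating functions of $\lft_a$ and $\off_a$, so that $O_a=xG_a+xO_{h(a)}$. If $a$ is on a cycle of $h$ of length $p$, then
$$(1-x^p)O_a=\sum_{j=1}^p x^jG_{h^{j-1}(a)}.$$
Thus $Q^{H+1}O_a$ is a polynomial and $\deg O_a<m$. Any other symbol of $U$ reaches such a cycle in fewer than $m$ steps. Each step keeps the denominator and raises the degree bound by one.

In all cases, the generating function of $y$ is a polynomial of degree less than $2m$ plus a proper fraction with denominator $Q^{H+1}$. Expand that fraction in partial fractions over the splitting field of $Q$. For $k\ge2m$, this writes $y(k)$ as a linear combination of the sequences $\binom{k+e}{e}\zeta^k$, where $0\le e\le H$ and $\zeta^p=1$ for some $p\in\mathcal P$. Since $q>H$, the binomial is a polynomial of degree $e$ in $k$, and $\zeta^k$ depends only on $k\bmod p$. This gives \eqref{eq:closed} with array entries in the splitting field. Applying an $\mathbb F_q$-linear projection onto $\mathbb F_q$ to the entries gives it over $\mathbb F_q$.

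To compute the arrays, consider the sequence that equals $k^e$ when $k\equiv s\pmod p$ and is zero otherwise. Its generating function is a proper fraction with denominator $(1-x^p)^{e+1}$, which divides $Q^{H+1}$. So, for any choice of the arrays, both sides of \eqref{eq:closed} satisfy the same linear recurrence of order $(H+1)\deg Q$ from $k=2m$ on. It suffices to enforce \eqref{eq:closed} on that many consecutive values of $k$. We compute those values of $y$ from the definitions and solve the linear system, which we have shown to be solvable. \qed
\end{proof}

Our structure has three components. If $d\le k_0$ we keep only the third, with $d$ in place of $k_0$.

\paragraph{Length sequences.}
Take the first $O(\log^2 n)$ primes above $\max(m,H)$, enough for their product to exceed every value of a length sequence at $k\le d$. They have $O(\log n)$ bits each, and a sieve finds them. For each of these primes and each sequence we store the arrays of Lemma~\ref{lem:closed}. By \eqref{eq:periods}, this takes $O(\ell m\log^3 n)$ words. To \emph{evaluate} $y(k)$ for $k_0\le k\le d$, we compute \eqref{eq:closed} for each prime and apply Chinese remaindering. This takes $\Ot(|\mathcal P|)\subseteq\Ot(\kappa+1)$ time.

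\paragraph{Jump pointers.}
We store $h^{2^s}(a)$ for all $a\in U$ and $0\le s\le\log d$. These $O(m\log n)$ words give any $h^j(a)$ with $j\le d$ in $O(\log n)$ time.

\paragraph{The lowest levels.}
We build an SLP with a variable $[a,k]$ for each $a\in V$ and $0\le k\le k_0$. The rule of $[a,0]$ produces $\tau(a)$. For $k\ge1$ and $\varphi(a)=b_1\cdots b_t$, the rule is
$$[a,k]\to[b_1,k-1]\cdots[b_j,k-1],$$
where $j$ is the first index at which the expansion reaches length $n$, or $j=t$ if there is none. By induction on $k$, the variable $[a,k]$ generates a prefix of $\tau(\varphi^k(a))$ that is either the whole string or at least $n$ symbols long. Its length is at most $kn+1$.

A start rule concatenates all the variables $[a,k_0]$, and we record where each expansion begins. The SLP has size $O(\ell k_0)=O(\ell m\log n)$ and generates $n^{O(1)}$ symbols. Within that space we obtain any of the first $n$ symbols of any $\tau(\varphi^{k_0}(a))$ in $O(\log n)$ time.

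\begin{example}
In the system of Example~\ref{ex:sum},
$$|\varphi^k(A_{1,0}A_{2,0})|=2+\lceil k/2\rceil+\lceil k/3\rceil.$$
This is $5k/6$ plus a sequence of period $2$ plus one of period $3$. Formula \eqref{eq:closed} stores the two periodic parts separately, and never tabulates their sum over the common period $6$.
\end{example}

\subsection{Direct Access in Time $\Ot(\sqrt\ell)$}

The query keeps a triple $(a,k,i)$, meaning that we want the $i$-th symbol of $\tau(\varphi^k(a))$. The invariant is
$$a\in U,\qquad k_0\le k\le d,\qquad 1\le i\le\min(n,\len_a(k)).$$
We start from $(S,d,i)$ and proceed in rounds. Each round follows a heavy path as far as possible and then, if needed, one light edge.

\paragraph{Following the heavy path.}
For $0\le j\le k-k_0$, let $a_j=h^j(a)$ and
$$i_j=i-\bigl(\off_a(k)-\off_{a_j}(k-j)\bigr).$$
The quantity in parentheses counts the symbols of $\varphi^k(a)$ to the left of the subtree of $(a_j,k-j)$, the node reached after $j$ heavy edges. Our position is in that subtree if and only if $1\le i_j\le\len_{a_j}(k-j)$.

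If $a_j$ is tame, we test this condition with three evaluations. If $a_j$ is wild, the upper inequality always holds, by $i_j\le n$ and \eqref{eq:wild}, so two evaluations suffice. The subtrees are nested and the test succeeds for $j=0$. A binary search thus finds the largest $j$ for which it succeeds, and we replace the triple by $(a_j,k-j,i_j)$.

If now $k=k_0$, the SLP for the lowest levels gives the answer.

\paragraph{Following a light edge.}
Otherwise $k>k_0$, and our position lies below a light child of $(a,k)$. We claim that this child and all children to its left are tame. This is clear if $\varphi(a)$ has no wild symbol. If it has one, the heavy child is the first such symbol, and it expands to at least $n$ symbols by \eqref{eq:wild}. Since $i\le n$ and our position is not below the heavy child, it is to its left.

A binary search over the stored sequences $\pre_{a,j}$ therefore finds the least $j$ with $\pre_{a,j}(k-1)\ge i$. We continue with
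$$\bigl(\varphi(a)[j],\;k-1,\;i-\pre_{a,j-1}(k-1)\bigr),$$
which satisfies the invariant.

\paragraph{Cost.}
After the first round the current symbol is tame, so Lemma~\ref{lem:heavy} leaves room for fewer than $H$ further light edges. There are thus at most $H+1$ rounds. Each performs $O(\log d+\log\ell)=O(\log n)$ evaluations. An access therefore takes
\begin{equation}\label{eq:cost}
O(\log^2 n)\text{ evaluations of length sequences, plus }\log^{O(1)}n\text{ time.}
\end{equation}
Each evaluation costs $\Ot(\kappa+1)$. The three components occupy $\Ot(\ell m)\subseteq\Ot(\ell^2)$ words and are built deterministically in polynomial time. This proves Theorem~\ref{thm:upper}. \qed

\subsection{Equivalence with Periodic Sums}

The only step of the query that takes more than polylogarithmic time is the inner sum of \eqref{eq:closed}. This gives a converse to Lemma~\ref{lem:encode}.

\begin{theorem}\label{thm:equiv}
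For every constant $\alpha\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every L-system of size $\ell$ has a structure of $(\ell\log n)^{O(1)}$ words with access time $\ell^\alpha\log^{O(1)}n$.
\item[(ii)] Every periodic sum of size $P$ and range $D\ge2$ has a structure of $(P\log D)^{O(1)}$ bits with evaluation time $P^\alpha\log^{O(1)}(PD)$.
\end{enumerate}
The equivalence also holds if both structures must be built in time polynomial in these space bounds.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:encode} shows that (i) implies (ii), because $\ell=O(P)$ and $\log n=O(\log(P D))$.

Conversely, assume (ii) and use the structure of Theorem~\ref{thm:upper}. We may suppose $d>k_0$. Fix a length sequence, a prime $q$ and an exponent $e$. Split the entries of the arrays $c_{e,p}$, for $p\in\mathcal P$, into their $O(\log n)$ bits. The inner sum of \eqref{eq:closed}, taken over the integers, becomes a combination with powers of two of $O(\log n)$ periodic sums. Each has range $d+1$ and, by \eqref{eq:periods}, size at most $m\le\ell$. We store all these $\Ot(\ell)$ periodic sums using (ii). A length sequence is then evaluated in $\ell^\alpha\log^{O(1)}n$ time, and \eqref{eq:cost} gives (i).

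Both reductions run in polynomial time, which proves the last claim. \qed
\end{proof}

For $\alpha=0$, this says that L-systems admit polylogarithmic access in polynomial space exactly when periodic sums admit polylogarithmic evaluation in polynomial space.

\section{Conclusions}

We have shown that an L-system of size $\ell$ can be accessed in $\Ot(\sqrt\ell)$ time within $\Ot(\ell^2)$ words, and that, in polynomial space, the problem is equivalent to evaluating periodic sums. Under Hypothesis~\ref{hyp:tensor}, the exponent $1/2$ cannot be lowered with polynomial preprocessing. Under either Hypothesis~\ref{hyp:curse} or Hypothesis~\ref{hyp:sets}, the measure $\ell$ is reachable but not accessible. Under the former, the space needed for polylogarithmic access is not even quasi-polynomial in $\ell$, in contrast with the logarithmic overhead that suffices for all copy-based measures.

The results also explain why ISLPs \cite{NU24} can beat $\delta$ and remain accessible. The lengths inside an iteration rule are given by one polynomial, whereas those of an L-system can mix up to about $\sqrt\ell$ different periods.

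Three questions remain open. The first is to remove the hypotheses, which requires new static data structure lower bounds. The second is whether time $\Ot(\sqrt\ell)$ is possible in subquadratic space, since Proposition~\ref{prop:sets} only concerns polylogarithmic time. The third is to find the best access time within $O(\ell)$ words.

\begin{thebibliography}{99}

\bibitem{BT94}
Beigel, R., Tarui, J.: On ACC. Computational Complexity 4, 350--366 (1994)

\bibitem{BLR15}
Bille, P., Landau, G.M., Raman, R., Sadakane, K., Satti, S.R., Weimann, O.: Random access to grammar-compressed strings and trees. SIAM Journal on Computing 44(3), 513--539 (2015)

\bibitem{BG26}
Boneh, I., Gawrychowski, P.: Random access to LZ-End: Faster and deterministic. arXiv:2607.14923 (2026)

\bibitem{BOR99}
Borodin, A., Ostrovsky, R., Rabani, Y.: Lower bounds for high dimensional nearest neighbor search and related problems. In: Proc. STOC (1999)

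\bibitem{CIP02}
Charikar, M., Indyk, P., Panigrahy, R.: New algorithms for subset query, partial match, orthogonal range searching, and related problems. In: Proc. ICALP (2002)

\bibitem{Chr86}
Chrobak, M.: Finite automata and unary languages. Theoretical Computer Science 47, 149--158 (1986)

\bibitem{DeK26}
De, R., Kempa, D.: Hardness of frequency-related queries on compressed strings. arXiv:2607.07366 (2026)

\bibitem{DK26}
Duyster, A., Kociumaka, T.: Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. arXiv:2602.10864 (2026)

\bibitem{GJL21}
Ganardi, M., Je\.z, A., Lohrey, M.: Balancing straight-line programs. Journal of the ACM 68(4), article 27 (2021)

\bibitem{GKLP17}
Goldstein, I., Kopelowitz, T., Lewenstein, M., Porat, E.: Conditional lower bounds for space/time tradeoffs. In: Proc. WADS (2017)

\bibitem{HKNS15}
Henzinger, M., Krinninger, S., Nanongkai, D., Saranurak, T.: Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In: Proc. STOC (2015)

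\bibitem{JX22}
Jin, C., Xu, Y.: Tight dynamic problem lower bounds from generalized BMM and OMv. In: Proc. STOC (2022)

\bibitem{KS22}
Kempa, D., Saha, B.: An upper bound and linear-space queries on the LZ-End parsing. In: Proc. SODA (2022)

\bibitem{KNP23}
Kociumaka, T., Navarro, G., Prezza, N.: Toward a definitive compressibility measure for repetitive sequences. IEEE Transactions on Information Theory 69(4), 2074--2092 (2023)

\bibitem{Lar12}
Larsen, K.G.: Higher cell probe lower bounds for evaluating polynomials. In: Proc. FOCS (2012)

\bibitem{Nav21}
Navarro, G.: Indexing highly repetitive string collections, part I: Repetitiveness measures. ACM Computing Surveys 54(2), article 29 (2021)

\bibitem{NU21}
Navarro, G., Urbina, C.: On stricter reachable repetitiveness measures. In: Proc. SPIRE (2021)

\bibitem{NU23}
Navarro, G., Urbina, C.: L-systems for measuring repetitiveness. In: Proc. CPM (2023)

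\bibitem{NU24}
Navarro, G., Urbina, C.: Iterated straight-line programs. In: Proc. LATIN (2024)

\bibitem{Pat11}
P\u{a}tra\c{s}cu, M.: Unifying the landscape of cell-probe lower bounds. SIAM Journal on Computing 40(3), 827--847 (2011)

\bibitem{RS80}
Rozenberg, G., Salomaa, A.: The Mathematical Theory of L Systems. Academic Press (1980)

\bibitem{SS99}
Shallit, J., Swart, D.: An efficient algorithm for computing the $i$'th letter of $\varphi^n(a)$. In: Proc. SODA (1999)

\bibitem{SF26}
Shibata, H., Fujie, Y.: Sensitivity and size relationships of the Lempel-Ziv factorization. arXiv:2608.03351 (2026)

\bibitem{SM73}
Stockmeyer, L.J., Meyer, A.R.: Word problems requiring exponential time. In: Proc. STOC (1973)

\bibitem{Yao90}
Yao, A.C.: On ACC and threshold circuits. In: Proc. FOCS (1990)

\end{thebibliography}

\end{document}
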